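\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\oo}{\mathfrak o}
\newcommand{\tu}{\widetilde u}
\newcommand{\hb}{\widehat\beta}
\DeclareMathOperator{\dv}{div}
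\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\begin{document}

\title[Sharp Carleson perturbations in arbitrary open sets]{Sharp Carleson perturbations of elliptic operators in arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Fefferman--Kenig--Pipher perturbation theorem with no geometric hypothesis on the domain: neither Corkscrew points, Harnack chains, capacity density nor doubling of the elliptic measure is required. The perturbation is measured by the $L^1$ distance between the solutions of the two operators on Whitney balls, which covers the additive, scalar-multiplicative and antisymmetric perturbations of Feneuil and Poggi. The two elliptic measures satisfy reverse H\"older inequalities in both directions, and the exponents have the optimal order for every value of the Carleson norm.

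It follows that $L^p$ solvability of the Dirichlet problem, for some $p$, survives large Carleson perturbations without any connectivity. We also show that, for symmetric matrices in the plane with eigenvalues in $[1/\Lambda,\Lambda]$, the supremum in the classical condition can be replaced by an $L^r$ average if and only if $r>\Lambda$.
\end{abstract}

\maketitle

\noindent{\bf Key words.} Elliptic measure, Carleson perturbations, weak-$A_\infty$, Markov chains, quasiconformal maps.

\tableofcontents

\section{Introduction}

This article compares the elliptic measures $\omega_0$, $\omega_1$ of two operators $L_i=-\dv(w\A_i\nabla)$ on an open set $\Omega\subsetneq\R^n$, $n\ge2$. The matrices $\A_i$ are real, measurable, bounded and uniformly elliptic, and need not be symmetric. The weight $w$ defines a measure $dm=w\,dX$; the results are new already when $w\equiv1$. We write
\[
\delta(X)=\dist(X,\partial\Omega),\qquad B_X=B(X,\delta(X)/4),\qquad \Delta(x,r)=B(x,r)\cap\partial\Omega .
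\]
We begin with the background and three questions that it leaves. The results are in Sections \ref{s.results} and \ref{s.appl}.

\subsection{History of the problem}

Elliptic measure may be singular even in a smooth domain \cite{CFK}. After work of Dahlberg \cite{Dah} and R.~Fefferman \cite{Fef}, Fefferman, Kenig and Pipher \cite{FKP} identified the perturbations that preserve the $A_\infty$ property in the ball. Set
\begin{equation}\label{Er}
\mathcal E_r(X)=\Big(\fint_{B_X}|\A_1-\A_0|^r\,dm\Big)^{1/r},\qquad 1\le r\le\infty .
\end{equation}
Their condition is that $\mathcal E_\infty^2\,dX/\delta$ be a Carleson measure.

\subsubsection{The domain}
The theorem was extended to chord-arc domains \cite{MPT}, to 1-sided chord-arc domains \cite{CHMT}, to 1-sided NTA domains with the capacity density condition \cite{AHMT,CDMT}, and to low-dimensional boundaries \cite{MP}. Feneuil and Poggi \cite{FP} unified these settings in their \emph{PDE friendly} domains. They also allowed \emph{generalized Carleson perturbations} $\A_1=b(\A_0+\C+\T)$, where $b$ is scalar, $\T$ is antisymmetric, and Carleson conditions are placed on $\sup_{B_X}|\C|$, $\delta\nabla b$ and $\delta w^{-1}\dv(w\T)$. Their Theorem 1.27 gives a square function estimate, and from it $\omega_1\in A_\infty(\omega_0)$.

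All of these works assume Corkscrew points and Harnack chains, and use the doubling of elliptic measure. Without Harnack chains, for Corkscrew open sets with $(n-1)$-Ahlfors regular boundary, Cao, Hidalgo-Palencia and Martell \cite{CHM} proved that a corona decomposition of the elliptic measure is stable. That property does not imply absolute continuity. The property that corresponds to $L^p$ solvability in such sets is weak-$A_\infty$ (see \cite{HL,MoPT}), and to our knowledge its stability under large perturbations was not known.

\begin{question}\label{q1}
How much geometry does the perturbation theorem need?
\end{question}

\subsubsection{The exponents}
Small perturbations preserve reverse H\"older exponents and large ones do not. Sharp inequalities between weight constants were brought to this problem in \cite{BR}, and quantitative small constant results appear in \cite{BES}. The proofs for large perturbations do not give the true loss in the exponent.

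\begin{question}\label{q2}
How do the exponents depend on the Carleson norm?
\end{question}

\subsubsection{The size of a perturbation}
One may replace $\mathcal E_\infty$ by $\mathcal E_r$ for some large $r$ \cite[Proposition 2.22]{FKP}. Feneuil \cite{Fen} asked whether $r=2$ is possible, suggested that it may fail in general, and proved it when $\delta\nabla\A_0$ or $\delta\nabla\A_1$ is bounded. In another direction, David, Gloria, Qi and Mayboroda \cite{DGQM} showed for locally periodic coefficients in the half-space that closeness in the sense of homogenization can replace closeness of the coefficients.

\begin{question}\label{q3}
Which local quantity should satisfy the Carleson condition? In particular, which exponents $r$ are allowed?
\end{question}

\subsection{Main results}\label{s.results}

We assume that $m$ is doubling and satisfies a Poincar\'e inequality on interior balls, and that the Green function and the elliptic measures exist. We then call $(\Omega,m)$ \emph{admissible} (Definition \ref{d.adm}). When $w\equiv1$, \emph{every open set is admissible if $n\ge3$, and every open set with non-polar complement is admissible if $n=2$}. Elliptic measures live on the boundary $\partial_\infty\Omega$ taken in $\R^n\cup\{\infty\}$.

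Let $\W$ be the partition of $\Omega$ into the maximal half-open dyadic cubes $W\subset\Omega$ with $\diam W\le10^{-3}\dist(W,\partial\Omega)$. Let $X_W$ be the center of $W$, $\delta_W=\delta(X_W)$, and $B_W=B(X_W,\delta_W/5)$. Then $B_W\subset B_X$ for $X\in W$.

\begin{definition}[The gap]\label{d.gap}
The \emph{gap} from $L_1$ to $L_0$ is the function $\beta=\sum_W\beta_W\1_W$, where
\[
\beta_W=\sup_u\,\inf_v\fint_{B_W}|u-v|\,dm\in[0,1].
\]
Here $u$ runs over the solutions of $L_1u=0$ in $2B_W$ with $\osc_{2B_W}u\le1$, and $v$ over the solutions of $L_0v=0$ in $B_W$.
\end{definition}

\begin{theorem}[Carleson perturbations in arbitrary open sets]\label{Main1}
Let $(\Omega,m)$ be admissible, and let $G_0$ be the Green function of $L_0$. Suppose that, for some $K>0$,
\begin{equation}\label{K}
\int_\Omega G_0(X,Y)\,\frac{\beta(Y)^2}{\delta(Y)^2}\,dm(Y)\le K\qquad\text{for all }X\in\Omega .
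\end{equation}
Then for every $X\in\Omega$ and every Borel function $f\ge0$ on $\partial_\infty\Omega$,
\begin{align}
\int f\,d\omega_0^X&\le C\Big(\int f^{p_0}\,d\omega_1^X\Big)^{1/p_0},& p_0&=1+C(\sqrt K+K),\label{RH0}\\
\int f\,d\omega_1^X&\le C\Big(\int f^{p_1}\,d\omega_0^X\Big)^{1/p_1},& p_1&=1+C\sqrt K\,e^{CK}.\label{RH1}
\end{align}
Moreover, every bounded solution of $L_1u=0$ in $\Omega$ satisfies
\begin{equation}\label{CME}
\int_\Omega G_0(X,Y)\Big(\fint_{B_Y}|\nabla u|^2\,dm\Big)dm(Y)\le C(1+K)\|u\|_\infty^2 .
\end{equation}
The constant $C$ depends only on $n$, the ellipticity, and the interior doubling and Poincar\'e constants of $m$. It does not depend on $\Omega$ or on $K$.
\end{theorem}

By duality, $\omega_0^X$ and $\omega_1^X$ are mutually absolutely continuous, and both Radon--Nikodym derivatives satisfy a reverse H\"older bound that is uniform in the pole. Thus the answer to Question \ref{q1} is that no geometry is needed. Condition \eqref{K} is a Carleson measure condition written without reference to the boundary; Section \ref{s.appl} derives it from the usual ones. The next theorem answers Question \ref{q2}.

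\begin{theorem}[The exponents are sharp]\label{Main2}
There is $c>0$ with the following property. Let $\Omega=\R^2_+$, $w\equiv1$, $L_0=-\Delta$ and $K>0$. There is a symmetric $\A_1$ with eigenvalues in $[1/2,2]$ that satisfies \eqref{K}, and for which the inequality in \eqref{RH0} fails, whatever the constant, for all $p_0<1+c(\sqrt K+K)$. There is another such $\A_1$ for which the inequality in \eqref{RH1} fails for all $p_1<1+c\sqrt Ke^{cK}$.
\end{theorem}

The gap depends only on the solutions of the two operators. It can therefore be small while $|\A_1-\A_0|$ is not, as in homogenization. It is controlled by each of the quantities used before.

\begin{proposition}[Perturbations of the coefficients]\label{p.gap}
Let $\A_1=b(\A_0+\C+\T)$, where $b\in W^{1,2}_{\rm loc}(\Omega,m)$ lies between two positive constants, $\C$ and $\T$ are bounded, $\T$ is antisymmetric, and $\mathbf d:=w^{-1}\dv(w\T)\in L^2_{\rm loc}(\Omega,m)$. Let $s_0,s_1\in[2,\infty]$, and suppose that
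\begin{equation}\label{Meyers}
\Big(\fint_B|\nabla u|^{s}\,dm\Big)^{1/s}\le C\Big(\fint_{2B}|\nabla u|^2\,dm\Big)^{1/2}\qquad(4B\subset\Omega)
\end{equation}
holds with $s=s_1$ for solutions of $L_1u=0$ in $2B$, and with $s=s_0$ for solutions of $L_0^*u=0$ in $2B$. If $\frac1r+\frac1{s_0}+\frac1{s_1}=1$, then
\begin{equation}\label{gapbound}
\beta_W\le C\Big(\fint_{B_W}|\C|^r\,dm\Big)^{1/r}+C\delta_W\Big(\fint_{B_W}(|\nabla b|^2+|\mathbf d|^2)\,dm\Big)^{1/2},
\end{equation}
where $C$ depends also on the bounds for $b$ and on the constant in \eqref{Meyers}.
\end{proposition}

The choice $s_0=s_1=2$, $r=\infty$ is always allowed, and gives the perturbations of \cite{FP}. If $w\equiv1$ and one of the $\delta\nabla\A_i$ is bounded, then one $s_i$ may be taken infinite, which gives the $L^2$ perturbations of \cite{Fen}.

To prove Theorem \ref{Main1}, we build a Markov chain with steps of Whitney size from a mean value formula for $L_0$. A slight modification of any bounded $L_1$-solution turns out to be harmonic for a second chain, whose transition probabilities have a bounded density with respect to those of the first. The variance of this density is controlled by $\beta^2$. The two laws on the space of paths are then compared as in the theory of $BMO$ martingales \cite{Kaz}. The boundary enters only in a final, qualitative limit.

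\subsection{Applications of the main results}\label{s.appl}

As in \cite{FP}, set $\gamma(y)=\{Y\in\Omega:|Y-y|\le2\delta(Y)\}$ and
\[
N(u)(y)=\sup_{\gamma(y)}|u|,\qquad \mathscr A^r(f)(y)^2=\int_{\gamma(y)\cap\{\delta\le r\}}f(Y)^2\,\frac{dm(Y)}{m(B_Y)} .
\]
We write $f\in KCM(\sigma,M)$ if $\int_{\Delta(x,r)}\mathscr A^r(f)^2\,d\sigma\le M\sigma(\Delta(x,r))$ for all $x\in\partial\Omega$ and $r>0$. We write $f\in KCM(\omega_0,M)$ if this holds with $\sigma=\omega_0^X$ whenever $X\notin B(x,2r)$. We say that $f$ \emph{dominates the gap} if $\beta_W^2\le\fint_{B_W}f^2\,dm$ for all $W$. By \eqref{gapbound}, a multiple of $\mathcal E_\infty$ does, and so does a multiple of $\sup_{B_X}|\C|+\delta|\nabla b|+\delta|\mathbf d|$.

To pass from these conditions to \eqref{K} we use H\"older decay at the boundary, in the form of \cite{Anc}:
\begin{enumerate}
\item[(H)] There are $C,\alpha>0$ such that, for all $x\in\partial\Omega$ and $R>0$, some $L_0$-superharmonic function $s_{x,R}:\Omega\to[0,1]$ equals $1$ outside $B(x,R)$ and satisfies $s_{x,R}(X)\le C(|X-x|/R)^\alpha$.
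\end{enumerate}
This holds if $w\equiv1$, $\Omega$ satisfies the capacity density condition, and $\Omega$ is bounded or $\partial\Omega$ is unbounded \cite[Chapter 6]{HKM}. It also holds in the setting of \cite{DFM}, and hence in all the PDE friendly domains listed in \cite[Section 2.2]{FP}.

\begin{corollary}[PDE friendly domains]\label{c.FP}
Let $(\Omega,m)$ be PDE friendly and satisfy {\rm(H)}. Suppose that some $f\in KCM(\omega_0,M)$ dominates the gap, as is the case for a generalized Carleson perturbation. Then \eqref{K} holds with $K=C(1+M)$, and with $K=CM$ if $\Omega$ is unbounded. For $\Delta=\Delta(x,r)$, $Y\in\Omega\setminus B(x,2r)$ and Borel $E\subset\Delta$,
\[
\frac{\omega_0^Y(E)}{\omega_0^Y(\Delta)}\le C\Big(\frac{\omega_1^Y(E)}{\omega_1^Y(\Delta)}\Big)^{1/p_0},\qquad
\frac{\omega_1^Y(E)}{\omega_1^Y(\Delta)}\le C\Big(\frac{\omega_0^Y(E)}{\omega_0^Y(\Delta)}\Big)^{1/p_1}.
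\]
Here $C$ depends also on the PDE friendly constants and on those in {\rm(H)}.
\end{corollary}

This is the $A_\infty$ conclusion of \cite[Theorem 1.27]{FP}, for a larger class of perturbations and with sharp exponents. We do not treat the conical $S<N$ estimate of that theorem. Its counterpart here is \eqref{CME}, and in 1-sided NTA domains with the capacity density condition it is equivalent to $A_\infty$ by \cite{CDMT}.

We say that $(D)_p$ holds for $L_i$ if $\|N(H_ig)\|_{L^p(\sigma)}\le C\|g\|_{L^p(\sigma)}$ for all $g\in C_c(\partial\Omega)$, where $H_ig(X)=\int g\,d\omega_i^X$.

\begin{corollary}[Solvability without connectivity]\label{c.Dp}
Let $(\Omega,m)$ be admissible and satisfy {\rm(H)}, and let $\sigma$ be a doubling measure on $\partial\Omega$. Suppose that $(D)_p$ holds for $L_0$, with $1<p<\infty$, and that some $f\in KCM(\sigma,M)$ dominates the gap. Then \eqref{K} holds with $K=CM$, and $(D)_q$ holds for $L_1$ with
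\[
q=p\big(1+C\sqrt M\,e^{CM}\big).
\]
Here $C$ depends also on $p$ and on the constants in {\rm(H)}, in $(D)_p$, and in the doubling of $\sigma$.
\end{corollary}

For example, let $w\equiv1$, let $\partial\Omega$ be $(n-1)$-Ahlfors regular with surface measure $\sigma$, and let $\Omega$ be bounded or $\partial\Omega$ unbounded. Then (H) holds, and $f\in KCM(\sigma)$ means that $f^2dX/\delta$ is a Carleson measure. So the condition of \cite{FKP}, with any finite norm, preserves the solvability of the Dirichlet problem in some $L^p$. In Corkscrew open sets, this is the stability of weak-$A_\infty$.

Finally, we settle the second part of Question \ref{q3} in the plane.

\begin{theorem}[The critical average]\label{Main3}
Let $n=2$, $w\equiv1$ and $\Lambda>1$, and consider symmetric matrices $\A_0,\A_1$ with eigenvalues in $[1/\Lambda,\Lambda]$.
\begin{enumerate}[(i)]
\item If $r>\Lambda$, then $\beta\le C_{r,\Lambda}\,\mathcal E_r$ in any open set. Thus Theorem \ref{Main1} and its corollaries hold under a Carleson condition on $\mathcal E_r$.
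\item There are such matrices in $\R^2_+$ for which $\mathcal E_\Lambda^2\,dX/\delta$ is a Carleson measure of arbitrarily small norm, $\omega_0^X$ is comparable to harmonic measure uniformly in $X$, and $\omega_1^X$ is singular with respect to Lebesgue measure on $[0,1]$.
\end{enumerate}
\end{theorem}

In particular the question of \cite{Fen} has a negative answer. In this class of matrices, $r=2$ is allowed exactly when $\Lambda<2$. We do not determine the critical $r$ when $n\ge3$.

Section \ref{S2} contains the hypotheses and the mean value formula, and Section \ref{S3} the lemma on Markov chains. Theorem \ref{Main1} is proved in Section \ref{S4}, and Proposition \ref{p.gap} and the corollaries in Section \ref{S5}. Section \ref{S6} proves Theorems \ref{Main2} and \ref{Main3}.

\section{Hypotheses and elliptic theory}\label{S2}

Unless stated otherwise, $c$ and $C$ depend only on the parameters listed in Theorem \ref{Main1}.

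\subsection{Interior estimates}

We assume that $w\in L^1_{\rm loc}(\Omega)$ is positive a.e., that $m(2B)\le Cm(B)$ when $4B\subset\Omega$, and that the gradient is closable in $L^2_{\rm loc}(\Omega,m)$. We also assume that $\fint_B|u-u_B|^2dm\le Cr^2\fint_B|\nabla u|^2dm$ for balls $B$ of radius $r$ with $2B\subset\Omega$. This is the interior part of the assumptions on $m$ in \cite{FP}, and it is automatic if $w\equiv1$.

The local De Giorgi--Nash--Moser theory is then available \cite{HKM,DFM}. It includes the maximum principle, Caccioppoli's inequality, and the continuous Dirichlet problem in smooth sets $D\Subset\Omega$. Let $L$ be one of our operators or its adjoint. Let $B'\Subset B$ be concentric balls with a fixed ratio of radii, where $B\subset3B_X$ for some $X$ and $B$ has radius $r$.
\begin{enumerate}[(E1)]
\item A subsolution $v$ in $B$ satisfies $\sup_{B'}v_+\le C\fint_Bv_+\,dm$.
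\item A supersolution $v\ge0$ in $B$ satisfies $\fint_{B'}v\,dm\le C\inf_{B'}v$. If $v\ge0$ and $|Lv|\le a\,wr^{-2}$ in $B$, then $\sup_{B'}v\le C(\inf_{B'}v+a)$.
\item If $z\in W_0^{1,2}(B,m)$ and $Lz=wr^{-2}g$ with $g$ bounded, then $z\in C(\overline B)$ and $|z|\le C\|g\|_\infty$. If $g\ge0$, then $\fint_{B/2}z\,dm\ge c\fint_{B/2}g\,dm$.
\end{enumerate}
To see the last bound, let $z^*\in W_0^{1,2}(B,m)$ solve $L^*z^*=wr^{-2}\1_{B/2}$. Testing with a cut-off function, and then with $z^*$, gives $c\le r^2\fint_B|\nabla z^*|^2dm\le C\fint_{B/2}z^*dm$. So $z^*\ge c$ on $B/2$ by (E2), and $\int_{B/2}z\,dm=\int gz^*dm$.

For bounded $\phi\ge0$ and smooth $D\Subset\Omega$, let $\G_D\phi\in W^{1,2}_0(D,m)$ solve $L_0\G_D\phi=w\delta^{-2}\phi$, and extend it by zero. Set
\[
\G\phi(X)=\sup_D\G_D\phi(X)=\int_\Omega G_0(X,Y)\frac{\phi(Y)}{\delta(Y)^2}\,dm(Y).
\]
On a component of $\Omega$ where it is finite, $\G\phi$ is a continuous solution of the same equation. Condition \eqref{K} reads $\G(\beta^2)\le K$.

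\subsection{Admissible domains}

Our hypotheses at the boundary are qualitative.

\begin{definition}[Admissible domains]\label{d.adm}
Let $m$ be as above. We call $(\Omega,m)$ \emph{admissible} for $L_0,L_1$ if $\G\1_F<\infty$ for every compact $F\subset\Omega$, and if there are probability measures $\omega_i^X$ on $\partial_\infty\Omega$ and a set $\mathcal I\subset\partial_\infty\Omega$ with the following properties.
\begin{enumerate}[(a)]
\item For $f\in C(\partial_\infty\Omega)$, the function $H_if(X)=\int f\,d\omega_i^X$ is an $L_i$-solution, and it tends to $f(x)$ at every $x\in\partial_\infty\Omega\setminus\mathcal I$.
\item For each $X\in\Omega$ there is an $L_0$-superharmonic function $s\ge0$ with $s(X)<\infty$ that tends to $+\infty$ at every point of $\mathcal I$.
\end{enumerate}
\end{definition}

If $w\equiv1$, and the complement of $\Omega$ is non-polar in case $n=2$, we let $H_if$ be the Perron solution and $\mathcal I$ the set of irregular points. Regular points and polar sets are the same as for the Laplacian \cite{Sta,HH}. So $\mathcal I$ is polar, which gives (b). The point $\infty$ is regular if $n\ge3$, and is handled by an inversion if $n=2$.

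A PDE friendly domain satisfying (H) is admissible with $\mathcal I\subset\{\infty\}$. Indeed, (a) is one of the axioms in \cite{FP}, and (b) holds with $s=\sum_{j\ge1}s_{x,2^j}$. The finiteness of $\G\1_F$ follows from \eqref{transient} below, whose proof uses only (H).

\subsection{A mean value kernel}

A kernel $T(X,dY)$ acts on functions by $Tg(X)=\int g(Y)\,T(X,dY)$. Inequalities between kernels are inequalities between measures for each $X$, and $I$ is the identity kernel. A function written in a product of kernels acts by multiplication.

Let $X\in W\in\W$ and $U=U_W:=\frac14B_W$. For $g\in C(\overline U)$, let $H_Ug$ be the $L_0$-solution in $U$ that equals $g$ on $\partial U$. Define
\begin{equation}\label{defP}
Jg(X)=\fint_{U/2}g\,dm,\qquad Pg(X)=H_Ug(X)+\lambda\fint_{U/2}(g-H_Ug)\,dm .
\end{equation}
By (E2) we can fix $\lambda>0$ so that $z(X)\ge2\lambda Jz(X)$ for all continuous $L_0$-supersolutions $z\ge0$ in $U$. Then $P$ is a Borel Markov kernel, $P(X,\cdot)$ is supported in $\overline U$, and $P\ge\lambda J$. This use of Harnack's inequality is in the spirit of \cite{LS}. Finally, let $Qg(X)$ be the $m$-average of $g$ over the union of the cubes of $\W$ that meet $3B_X$.

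\begin{lemma}[Properties of $P$]\label{l.P}
Let $\phi\ge0$ be bounded, and set $\phi^*=\sup_{U_W}\phi$ on $W$.
\begin{enumerate}[(i)]
\item If $L_0v=0$ near $\overline{U_W}$, then $Pv=v$ on $W$. If $s\ge0$ is $L_0$-superharmonic, then $Ps\le s$.
\item $Q\le CJ^{N_0}$, where $N_0=1000$. In particular $Q\le CP^{N_0}$.
\item $\sum_{k\ge0}P^kQ\phi\le C\G\phi$. In particular $\sum_kP^k\1_F<\infty$ for compact $F\subset\Omega$.
\item $\G\phi\le C\sum_{k\ge0}P^k\phi^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $s\in C(\overline U)$ is a supersolution in $U$, then $z=s-H_Us$ is a nonnegative supersolution, and
\begin{equation}\label{defect}
s(X)-Ps(X)=z(X)-\lambda Jz(X)\ge\lambda Jz(X)\ge0 .
\end{equation}
This gives (i), since a superharmonic function is an increasing limit of continuous supersolutions near $\overline U$.

For (ii), note that $J(Z,\cdot)$ has density at least $c/m(B_Z)$ on $B(Z,\delta(Z)/50)$. Let $Y$ be in the support of $Q(X,\cdot)$, so that $|Y-X|\le0.76\,\delta(X)$. Cut the segment $[X,Y]$ into $N_0$ equal parts, and place a ball of radius $\delta(X)/N_0$ at each node. These balls have measure comparable to $m(B_X)$. If $Z$ lies in one of them, then the next one lies in $B(Z,\delta(Z)/50)$. So $J^{N_0}(X,\cdot)$ has density at least $c/m(B_X)$ at $Y$.

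For (iii), work on a component where $V=\G\phi$ is finite. By \eqref{defect} and (E3), $V-PV\ge cJ\phi$. Summing gives $\sum_kP^kJ\phi\le CV$, and $Q\le CP^{N_0-1}J$ by (ii).

For (iv), let $V=\G_D\phi$ and $z=\G_U\phi$. Then $z-V$ is a supersolution in $U$. By \eqref{defect} and (E3), $V-PV\le z-Pz\le C\phi^*$ on $W$. Hence $V\le C\sum_{k<l}P^k\phi^*+P^lV$. The last term tends to $0$ by (iii), and we take the supremum over $D$.
\end{proof}

\section{Change of measure for Markov chains}\label{S3}

The next lemma is a quantitative discrete-time form of the link between $BMO$ martingales and reverse H\"older inequalities \cite{Kaz}. Its first half rests on an argument of Khas'minskii \cite{Kha}.

\begin{lemma}[Moments of the density]\label{l.chain}
Let $P_0$ and $P_1(X,dY)=(1+h(X,Y))P_0(X,dY)$ be Markov kernels on $\Omega$, where $h$ is Borel and $C_0^{-1}\le1+h\le C_0$. Set $\eta(X)=\int h(X,Y)^2P_0(X,dY)$, and suppose that
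\[
h^2\le K\qquad\text{and}\qquad\sum_{k\ge0}P_0^k\eta\le K .
\]
Let $\PP_i$ and $\E_i$ refer to the chain $(X_k)$ with kernel $P_i$, and let $Z_k=\prod_{j<k}(1+h(X_j,X_{j+1}))$. Then for every starting point and every $k$,
\[
\E_0Z_k^{-\theta_0}\le2,\qquad \E_0Z_k^{1+\theta_1}\le2,\qquad\text{where }\ \frac1{\theta_0}=C(\sqrt K+K),\quad\frac1{\theta_1}=C\sqrt Ke^{CK},
\]
and $C$ depends only on $C_0$.
\end{lemma}

\begin{proof}
Note that $\int h(X,Y)P_0(X,dY)=0$, and that $Z_k$ is the density of $\PP_1$ with respect to $\PP_0$ on the first $k$ steps.

Let $0<\theta\le K^{-1/2}$. Then $(1+\xi)^{-2\theta}\le e^{2C_0}$ for $\xi$ between $0$ and $h$. Taylor's formula gives $(1+h)^{-2\theta}\le1-2\theta h+ah^2$, with $a=C\theta(1+\theta)$. Setting $\Pi_k=\prod_{j<k}(1+a\eta(X_j))$, we obtain $\E_0[Z_k^{-2\theta}/\Pi_k]\le1$ by successive conditioning. By the Markov property,
\[
\E_0\Pi_k=\sum_{l\ge0}a^l\,\E_0\sum_{j_1<\dots<j_l<k}\eta(X_{j_1})\cdots\eta(X_{j_l})\le\sum_{l\ge0}(aK)^l .
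\]
If $\theta\le c/(\sqrt K+K)$, then $aK\le1/2$, and the Cauchy--Schwarz inequality gives $\E_0Z_k^{-\theta}\le\sqrt2$. This is the first bound.

For the second we exchange the two chains, which requires an estimate for $S_k=\sum_{j<k}\eta(X_j)$ under $\PP_1$. Since $-\log(1+h)\le-h+Ch^2$, we have $\E_0\log(1/Z_k)\le CK$. Also $\E_0\log_+Z_k\le\E_0Z_k=1$, so $\E_0\log_+(1/Z_k)\le CK+1$. By Chebyshev's inequality, the event where $S_k\le4K$ and $Z_k\ge e^{-4(CK+1)}$ has $\PP_0$-probability at least $1/2$. Therefore
\[
\PP_1(S_k\le4K)\ge\varpi:=\tfrac12e^{-4(CK+1)}
\]
for all $k$ and all starting points. At the first time that $S_j>4K$ we have $S_j\le5K$. The Markov property at that time shows that $M_k=\sup_{X_0}\E_1S_k<\infty$ satisfies $M_k\le5K+(1-\varpi)M_k$. Hence $\sum_kP_1^k\eta\le5K/\varpi$.

Now $P_0=(1+h')P_1$ with $h'=-h/(1+h)$. We have $|h'|\le C_0|h|$ and $\int h'^2\,P_1(X,dY)\le C_0\eta(X)$. So the first part applies to the exchanged pair, with $K'=CKe^{CK}$ and density $1/Z_k$. It gives $\E_0Z_k^{1+\theta}=\E_1Z_k^\theta\le2$ for $\theta\le c/(\sqrt{K'}+K')$.
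\end{proof}

\section{Proof of Theorem \ref{Main1}}\label{S4}

Fix a bounded solution $u$ of $L_1u=0$ in $\Omega$. Set $\oo(X)=\osc_{2B_X}u$ and $\oo_W=\osc_{2B_W}u$. Call $W'\in\W$ a \emph{neighbor} of $W$ if it meets $\overline{U_W}$. In that case $2B_{W'}\subset2B_X$ for $X\in W$, so $\oo_{W'}\le\oo$ on $W$.

\subsection{Step 1: Replacing $u$ by local $L_0$-solutions}

Let $\beta_0\in(0,1)$ be a small constant, to be fixed in Step 3. \emph{The constants in Steps 1 and 2 do not depend on $\beta_0$.} Call $W$ \emph{good} if $\beta_W<\beta_0$. For a good cube, choose an $L_0$-solution $v_W$ in $B_W$ with
\begin{equation}\label{vW}
\fint_{B_W}|u-v_W|\,dm\le\beta_W\oo_W .
\end{equation}
(The infimum in Definition \ref{d.gap} is attained, by interior compactness and Fatou's lemma.) Define $\tu=v_W$ on each good cube $W$, and $\tu=u$ on the other cubes.

Applying (E1) to $v_W-\sup_{B_W}u$ and to $\inf_{B_W}u-v_W$, we get, on every cube $W$,
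\begin{equation}\label{range}
\inf_{B_W}u-C\beta_0\oo_W\le\tu\le\sup_{B_W}u+C\beta_0\oo_W .
\end{equation}
In particular $|\tu-u|\le C\oo$. If $u\ge0$, then $\oo_W\le C\inf_{B_W}u$ by Harnack's inequality. So for small $\beta_0$,
\begin{equation}\label{comparable}
C^{-1}u\le\tu\le Cu\qquad\text{if }u\ge0 .
\end{equation}
By \eqref{vW}, $\int_W|u-\tu|\,dm\le C\beta_0\int_W\oo\,dm$ for each $W$. Since $Q$ averages over whole cubes,
\begin{equation}\label{L1close}
Q|u-\tu|\le C\beta_0\,Q\oo .
\end{equation}

On $W$, let $\hb$ be the smaller of $1$ and $\beta_0^{-1}\max\{\beta_{W'}:W'\text{ a neighbor of }W\}$. We claim that
\begin{equation}\label{error}
|\tu-P\tu|\le C_1\hb\,\oo .
\end{equation}
Let $X\in W$. If $\hb(X)=1$, this follows from \eqref{range} applied to the neighbors of $W$. Otherwise all neighbors of $W$ are good, including $W$, and $\tu(X)-P\tu(X)=P(v_W-\tu)(X)$. Let $Y\in\overline{U_W}\cap W'$. Then $B(Y,\delta_W/10)\subset B_W\cap B_{W'}$, and $v_W-v_{W'}$ is an $L_0$-solution in that ball. By (E1) and \eqref{vW},
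\[
|v_W(Y)-\tu(Y)|=|v_W(Y)-v_{W'}(Y)|\le C(\beta_W\oo_W+\beta_{W'}\oo_{W'})\le C\hb(X)\oo(X).
\]
This proves \eqref{error}.

\subsection{Step 2: One-sided control of the oscillation}

Let $Q_\pm(X,\cdot)$ be the restriction of $Q(X,\cdot)$ to the set $\{Y:\pm(\tu(Y)-\tu(X))>0\}$, and let $T_\pm=Q_\pm-(Q_\pm1)I$. Then $T_\pm1=0$, $-I\le T_\pm\le Q$, and
\[
\pm T_\pm\tu(X)=D_\pm(X):=\int(\tu(Y)-\tu(X))_\pm\,Q(X,dY).
\]
We claim that, after enlarging $C_1\geq1$ and for small $\beta_0$, both choices of sign satisfy
\begin{equation}\label{onesided}
\oo\le C_1D_\pm+C_1\beta_0\,Q\oo .
\end{equation}

By symmetry we treat the sign $+$. Fix $X$. By \eqref{range} there is $a\le\sup_{2B_X}u$ with $|a-\tu(X)|\le C\beta_0\oo(X)$. Let $S$ be the supremum of $u-a$ on $\frac52B_X$. The function $S+a-u$ is a nonnegative $L_1$-solution in $\frac52B_X$, and its infimum on $2B_X$ is at most $S$. By Harnack's inequality and (E1),
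\[
\oo(X)\le CS\le C\,Q(u-a)_+(X)\le CD_+(X)+CQ|u-\tu|(X)+C\beta_0\oo(X).
\]
We absorb the last term and use \eqref{L1close} to get \eqref{onesided}.

Put $\kappa=C_1\beta_0<1$ and $\Sigma=\sum_{k\ge1}\kappa^kQ^kT_+$. Since $\oo$ is bounded, we may iterate \eqref{onesided}, which gives
\begin{equation}\label{iterated}
\oo\le C_1(D_\pm+\Sigma\tu),\qquad\text{where }\ \Sigma\tu=\sum_{k\ge1}\kappa^kQ^kD_+\ge0 .
\end{equation}

\subsection{Step 3: The two chains}

At each point $X$, let $\pm$ be the sign of $\tu(X)-P\tu(X)$. We have $(T_\pm\pm\Sigma)\tu=\pm(D_\pm+\Sigma\tu)$. By \eqref{error} and \eqref{iterated}, there is therefore a Borel function $\zeta$ with $0\le\zeta\le C_1^2\hb$ such that the signed kernel $T=\zeta\,(T_\pm\pm\Sigma)$ satisfies
\[
T\tu=\tu-P\tu,\qquad T1=0 .
\]
Let $t=1/(4C_1^2)$ and $\rho=t/(1+t)$, and define
\[
P_0=(1-\rho)\sum_{k\ge0}\rho^kP^k,\qquad P_1=P_0(I+tT).
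\]
Summing the geometric series gives
\begin{equation}\label{resolvent}
P_0\big(I+t(I-P)\big)=I,\qquad \sum_{k\ge1}P_0^k=\frac1t\sum_{k\ge0}P^k .
\end{equation}
Thus $P_11=1$ and, by the first identity,
\begin{equation}\label{harmonic}
P_1\tu=\tu .
\end{equation}

We now compare $P_1$ with $P_0$. Since $P_0P\le\rho^{-1}P_0$, Lemma \ref{l.P}(ii) gives $P_0Q\le C_2P_0$, with $C_2\ge1$ independent of $\beta_0$. \emph{We fix $\beta_0$} small enough for Steps 1 and 2, and so that $(1+C_2)\sum_{k\ge1}(\kappa C_2)^k\le1$. From now on constants may depend on it. Set
\[
\Sigma^*=\sum_{k\ge1}\kappa^kQ^k(I+Q),\qquad R=I+Q+\Sigma^* .
\]
Then $|\Sigma|\le\Sigma^*$, $P_0\Sigma^*\le P_0$, $P_0R\le(2+C_2)P_0$ and $R1\le3$. Also $tT\ge-\frac14(I+\Sigma^*)$ and $|tT|\le\frac14\hb R$. It follows that
\begin{equation}\label{domination}
P_1\ge\tfrac12P_0,\qquad |P_1-P_0|\le P_0\hb R\le C\|\hb\|_\infty P_0 .
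\end{equation}
So $P_1$ is a Markov kernel. By the Radon--Nikodym theorem for kernels, $P_1=(1+h)P_0$ for a jointly Borel $h$ with $\frac12\le1+h\le C$ and $|h|\le C\|\hb\|_\infty$.

Let $\eta$ be as in Lemma \ref{l.chain}. Fix $X$ and put $g=|h(X,\cdot)|$. By \eqref{domination}, the Cauchy--Schwarz inequality and the bound $(Rg)^2\le3R(g^2)$,
\[
\eta(X)\le P_0(\hb\,Rg)(X)\le\big(P_0\hb^2(X)\big)^{1/2}\big(3P_0R(g^2)(X)\big)^{1/2}\le C\big(P_0\hb^2(X)\big)^{1/2}\eta(X)^{1/2}.
\]
Hence $\eta\le CP_0\hb^2$. Moreover $\hb^2\le CQ\beta^2$, so Lemma \ref{l.P}(iii) and \eqref{K} give $\sum_{k\ge0}P^k\hb^2\le CK$. Using the term $k=0$, and then \eqref{resolvent}, we conclude that
\begin{equation}\label{hyp}
h^2\le CK,\qquad\sum_{k\ge0}P_0^k\eta\le CK .
\end{equation}
Lemma \ref{l.chain} therefore applies. The kernel $P_1$ depends on $u$, but $P_0$ and all the constants do not.

\subsection{Step 4: Passing to the boundary}

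Let $u=H_1f$ with $0\le f\in C(\partial_\infty\Omega)$, and start the chain at $X$. We claim that, for every $q>0$,
\begin{equation}\label{limit}
\lim_{k\to\infty}\E_0\,\tu(X_k)^q=\int f^q\,d\omega_0^X .
\end{equation}
If $Y$ tends to a point $x\in\partial_\infty\Omega$, possibly $\infty$, then so does the whole ball $2B_Y$. If $x\notin\mathcal I$, it follows that $\oo(Y)\to0$ and $\tu(Y)\to f(x)$. So the bounded function $g=\tu^q-H_0(f^q)$ tends to $0$ at each point of $\partial_\infty\Omega\setminus\mathcal I$.

Let $s$ be as in Definition \ref{d.adm}(b), and let $\eps>0$. The set $\{|g|>\eps(1+s)\}$ has no accumulation point on $\partial_\infty\Omega$, so it lies in a compact set $F\subset\Omega$. By Lemma \ref{l.P}(i),
\[
P_0^k|g|(X)\le\eps(1+s(X))+\|g\|_\infty P_0^k\1_F(X).
\]
The last term tends to $0$ by Lemma \ref{l.P}(iii) and \eqref{resolvent}. Since $P_0H_0(f^q)=H_0(f^q)$, we obtain \eqref{limit}.

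By \eqref{harmonic}, $\tu(X)=\E_1\tu(X_k)=\E_0[Z_k\tu(X_k)]$. Set $p_i=1+1/\theta_i$. H\"older's inequality and Lemma \ref{l.chain} give
\begin{gather*}
\tu(X)\le\big(\E_0Z_k^{1+\theta_1}\big)^{1-1/p_1}\big(\E_0\tu(X_k)^{p_1}\big)^{1/p_1}\le2\big(\E_0\tu(X_k)^{p_1}\big)^{1/p_1},\\
\E_0\tu(X_k)^{1/p_0}\le\big(\E_0Z_k^{-\theta_0}\big)^{1-1/p_0}\big(\E_0[Z_k\tu(X_k)]\big)^{1/p_0}\le2\,\tu(X)^{1/p_0}.
\end{gather*}
Let $k\to\infty$, and use \eqref{limit} and \eqref{comparable}. We get \eqref{RH1} for $f$ and \eqref{RH0} for $f^{1/p_0}$. Both extend from continuous to Borel functions by the regularity of $\omega_0^X+\omega_1^X$.

\subsection{Step 5: The square function}

Let $u$ again be any bounded solution, and set
\[
\mathcal V(X)=\int(\tu(Y)-\tu(X))^2P_0(X,dY).
\]
By \eqref{harmonic}, $P_0\tu(X)-\tu(X)=-\int h(X,Y)(\tu(Y)-\tu(X))P_0(X,dY)$, which is at most $\sqrt{\eta\mathcal V}$ in absolute value. Therefore
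\[
P_0(\tu^2)-\tu^2=\mathcal V+2\tu\,(P_0\tu-\tu)\ge\tfrac12\mathcal V-2\tu^2\eta .
\]
Apply $P_0^k$ and sum. By \eqref{hyp}, $\sum_{k\ge0}P_0^k\mathcal V\le C(1+K)\|u\|_\infty^2$.

Since $T_+$ and $\Sigma$ annihilate constants, \eqref{iterated} gives $\oo\le C_1R|\tu-a|$ for every $a\in\R$. Hence $P_0(\oo^2)\le CP_0((\tu-a)^2)$. Evaluating at $X$ with $a=\tu(X)$ gives $P_0(\oo^2)\le C\mathcal V$. By \eqref{resolvent},
\[
\sum_{k\ge0}P^k(\oo^2)\le C(1+K)\|u\|_\infty^2 .
\]
By Caccioppoli's inequality, the function $\phi(Y)=\delta(Y)^2\fint_{B_Y}|\nabla u|^2dm$ satisfies $\phi^*\le C\oo^2$. Lemma \ref{l.P}(iv) now gives \eqref{CME}. \qed

\section{Proofs of Proposition \ref{p.gap} and of the corollaries}\label{S5}

\subsection{Proof of Proposition \ref{p.gap}}

Let $B=B_W$, and let $L_1u=0$ in $2B$ with $\osc_{2B}u\le1$. By \eqref{Meyers} on smaller balls and Caccioppoli's inequality, $(\fint_B|\nabla u|^{s_1}dm)^{1/s_1}\le C/\delta_W$.

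Let $\varphi\in W_0^{1,2}(B,m)$ be bounded. The antisymmetry of $\T$ gives $\int\T\nabla u\cdot\nabla\varphi\,dm=-\int\varphi\,\mathbf d\cdot\nabla u\,dm$, first for smooth functions and then by density. Testing the equation with $\varphi/b$, we find
\[
\int\A_0\nabla u\cdot\nabla\varphi\,dm=-\int\C\nabla u\cdot\nabla\varphi\,dm+\int g\varphi\,dm,\qquad g=\mathbf d\cdot\nabla u+b^{-2}\A_1\nabla u\cdot\nabla b .
\]
This is the reduction to a drift used in \cite{FP}. Let $z\in W_0^{1,2}(2B,m)$ solve $L_0z=\dv(w\1_B\C\nabla u)$. Let $v$ be the $L_0$-solution in $B$ with $z':=u-z-v\in W_0^{1,2}(B,m)$. It suffices to bound $z$ and $z'$ in $L^1$.

Let $\varphi'\in W_0^{1,2}(B,m)$ solve $L_0^*\varphi'=w\sgn z'$. Then $|\varphi'|\le C\delta_W^2$ by (E3), and $\int_B|z'|\,dm=\int_Bg\varphi'dm$. By the Cauchy--Schwarz inequality, $\fint_B|z'|\,dm$ is bounded by the second term in \eqref{gapbound}.

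Let $\varphi\in W_0^{1,2}(2B,m)$ solve $L_0^*\varphi=w\sgn z$. Then $\int_{2B}|z|\,dm=-\int_B\C\nabla u\cdot\nabla\varphi\,dm$. H\"older's inequality gives the first term in \eqref{gapbound}, provided that
\begin{equation}\label{gradphi}
\Big(\fint_B|\nabla\varphi|^{s_0}dm\Big)^{1/s_0}\le C\delta_W .
\end{equation}
With the exponent $2$ this is the energy estimate. In general, consider the dyadic cubes $S$ that meet $B$ and have $\diam S\le\delta_W/100$. Let $B_S$ be the concentric ball of radius $2\diam S$, and let $\varphi_S$ be the $L_0^*$-solution in $B_S$ with boundary values $\varphi$. The energy estimate gives
\[
\Big(\fint_{B_S}|\nabla(\varphi-\varphi_S)|^2dm\Big)^{1/2}\le C\diam S .
\]
Let $F_k$ equal $\nabla\varphi_S$ on each such cube of side $2^{-k}$. Then $F_k\to\nabla\varphi$ in $L^2(B,m)$, and the first $F_k$ obeys the bound \eqref{gradphi} by \eqref{Meyers}. If $S'$ is the parent of $S$, then $B_S\subset B_{S'}$. Applying \eqref{Meyers} to $\varphi_S-\varphi_{S'}$, we get $(\fint_B|F_k-F_{k-1}|^{s_0}dm)^{1/s_0}\le C2^{-k}$. Summing in $k$ proves \eqref{gradphi}. \qed

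\subsection{From Carleson measures to Green potentials}

Let $x_W\in\partial\Omega$ be a point nearest to $X_W$, and let $\Delta_W=\Delta(x_W,\delta_W/4)$. Then $B_W\subset\gamma(y)$ for $y\in\Delta_W$, and the balls $B_W$ have bounded overlap. So if $f$ dominates the gap, every measure $\mu$ on $\partial\Omega$ satisfies
\begin{equation}\label{packing}
\sum_{W\cap B(x,r)\ne\varnothing}\beta_W^2\,\mu(\Delta_W)\le C\int_{\Delta(x,3r)}\mathscr A^{3r}(f)^2\,d\mu .
\end{equation}

\begin{lemma}[Localization of the potential]\label{l.loc}
Assume {\rm(H)}. For $X\in\Omega$, let $x\in\partial\Omega$ be a nearest point. There are $C$ and $C_3$, depending also on the constants in {\rm(H)}, such that
\begin{equation}\label{loc}
\|\G(\beta^2)\|_\infty\le C\sup_{X\in\Omega}\ \sum_{W\cap B(x,C_3\delta(X))\ne\varnothing}\beta_W^2\,\omega_0^X(\Delta_W).
\end{equation}
\end{lemma}

\begin{proof}
By the maximum principle in $D\cap B(x,R)$,
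\begin{equation}\label{decay}
\G_D\phi\le\|\G_D\phi\|_\infty\,s_{x,R}\qquad\text{if }\phi=0\text{ on }B(x,R).
\end{equation}
Fix $W$, and let $s_W=s_{x_W,\delta_W/8}$. By (H), there is a point $Z$ on the segment $[x_W,X_W]$ with $\delta(Z)\ge c\delta_W$ and $s_W(Z)\le1/2$. This segment provides a Harnack chain of bounded length from $Z$ to $W$.

Let $D$ be large enough to contain that chain. The function $V=\G_D\1_W$ attains its maximum $S$ on $\overline W$, and $V(Z)\le S/2$ by \eqref{decay}. Applying (E2) to $S-V$ along the chain gives $S/2\le C$. Thus
\begin{equation}\label{transient}
\G\1_W\le C .
\end{equation}
Next, $1-\omega_0^Y(\Delta_W)\le s_W(Y)$ by the maximum principle, where Definition \ref{d.adm}(b) disposes of the set $\mathcal I$. So $\omega_0^Z(\Delta_W)\ge1/2$, and $\omega_0^Y(\Delta_W)\ge c$ for $Y\in\overline W$ by Harnack's inequality. With \eqref{transient} and the maximum principle in $D\setminus\overline W$, this yields
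\[
\G\1_W(X)\le C\omega_0^X(\Delta_W)\qquad\text{for all }X\in\Omega.
\]

Now let $K_D=\|\G_D(\beta^2)\|_\infty<\infty$. Choose $C_3$ so that $s_{x,R}(X)\le1/2$ when $R=C_3\delta(X)$. By \eqref{decay}, the part of $\beta^2$ outside $B(x,R)$ contributes at most $K_D/2$ to $\G_D(\beta^2)(X)$. The part inside contributes at most the right side of \eqref{loc}. Take the supremum over $X$, absorb $K_D/2$, and let $D$ increase to $\Omega$.
\end{proof}

\subsection{Proof of Corollary \ref{c.FP}}

Let $r=C_3\delta(X)$, and suppose first that $r\le c\diam\Omega$ with $c$ small. There is a Corkscrew point $X'\notin B(x,6r)$ with $\delta(X')\approx|X'-x|\approx r$, and $\omega_0^X\le C\omega_0^{X'}$ by the Harnack chain condition. By \eqref{packing} with $\mu=\omega_0^{X'}$, the sum in \eqref{loc} is at most $CM$.

Otherwise $\Omega$ is bounded and $\delta(X)\approx\diam\Omega$. We apply the same argument to a bounded number of balls $B(x_j,c\diam\Omega)$, $x_j\in\partial\Omega$, whose halves cover $\partial\Omega$. A bounded number of cubes remain, and each contributes at most $1$. So the sum is at most $C(1+M)$.

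Finally, apply Theorem \ref{Main1} to $\1_E$ at a Corkscrew point $X$ for $\Delta$. The change of pole axiom of \cite{FP} states that $\omega_i^X(E)\approx\omega_i^Y(E)/\omega_i^Y(\Delta)$, and the result follows. \qed

\subsection{Proof of Corollary \ref{c.Dp}}

We bound the sum in \eqref{loc} by a Carleson embedding, as is done for Green potentials in \cite{MoPT}. Fix $X$, and let $\Delta^*=\Delta(x,3C_3\delta(X))$. Since $X\in\gamma(y)$ for all $y\in\Delta(x,\delta(X))$, the property $(D)_p$ gives $|H_0g(X)|\le C\sigma(\Delta^*)^{-1/p}\|g\|_{L^p(\sigma)}$. Hence $d\omega_0^X=k\,d\sigma$ on $\partial\Omega$, with $\|k\|_{L^{p'}(\sigma)}\le C\sigma(\Delta^*)^{-1/p}$.

For $\tau>0$, let $\W_\tau$ consist of the cubes in the sum with $\fint_{\Delta_W}k\,d\sigma>\tau$. Vitali's lemma provides cubes $W_j\in\W_\tau$ with disjoint $\Delta_{W_j}$, such that each $W\in\W_\tau$ meets one of the balls $B(x_{W_j},3\delta_{W_j})$. Let $\mathcal M$ be the uncentered maximal operator of $\sigma$. By \eqref{packing} and doubling,
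\[
\sum_{W\in\W_\tau}\beta_W^2\,\sigma(\Delta_W)\le CM\sum_j\sigma(\Delta_{W_j})\le CM\,\sigma(\Delta^*\cap\{\mathcal Mk>\tau\}).
\]
Integrating in $\tau$, we bound the sum in \eqref{loc} by
\[
CM\int_{\Delta^*}\mathcal Mk\,d\sigma\le CM\sigma(\Delta^*)^{1/p}\|k\|_{L^{p'}(\sigma)}\le CM .
\]
So \eqref{K} holds with $K=CM$. By \eqref{RH1}, $N(H_1g)\le C\,N(H_0|g|^{p_1})^{1/p_1}$ pointwise. This gives $(D)_q$ for $L_1$ with $q=pp_1$. \qed

\section{Proofs of Theorems \ref{Main2} and \ref{Main3}}\label{S6}

As in \cite{CFK}, our examples are quasiconformal pullbacks of the Laplacian. Let $\Phi$ be a quasiconformal self-map of $\R^2_+$ that fixes $\infty$, and set $\A_\Phi=\det D\Phi\,(D\Phi^TD\Phi)^{-1}$. This matrix is symmetric, and its eigenvalues are the dilatation of $\Phi$ and its inverse. The solutions for $\A_\Phi$ are the functions $v\circ\Phi$ with $v$ harmonic. So its elliptic measure is
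\begin{equation}\label{pullback}
\omega_\Phi^X(E)=\omega_{-\Delta}^{\Phi(X)}(\Phi(E)).
\end{equation}

\subsection{A family of maps}

For an interval $I$, let $\Gamma(I)=\{(x,t):0<t<\dist(x,\R\setminus I)\}$. Let $R_I$ be this tent minus the tents over the four quarters of $I$. It is the union of six triangles that have the apex of $\Gamma(I)$ as a common vertex.

Let $0\le\eps\le\eps_*$, where $\eps_*$ is a small absolute constant. Define a homeomorphism $\phi_{I,\eps}$ of $\Gamma(I)$ as follows. It sends the four small tents, by dilations and translations, onto the tents over consecutive intervals of lengths
\begin{equation}\label{weights}
\tfrac14\,(1,\ 1+\eps,\ 1-\eps,\ 1)\,|I|,
\end{equation}
it fixes the apex, and it is affine on each of the six triangles. Then $\phi_{I,\eps}$ is the identity on the two upper sides of $\Gamma(I)$, and its derivative is within $C\eps$ of the identity.

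Suppose that $\eps_I\in[0,\eps_*]$ is given for each $4$-adic interval $I\subset[0,1]$. Let $\phi_k$ equal $\phi_{I,\eps_I}$ on each tent with $|I|=4^{-k}$, and the identity elsewhere. The map $\phi_0\circ\dots\circ\phi_{k-1}$ is a similarity on each of these tents. So the maps $\phi_0\circ\dots\circ\phi_k$ converge uniformly to a quasiconformal map $\Phi$. It is affine on each triangle of $R_I$, with dilatation at most $1+C\eps_I\le2$, and it is the identity outside $\Gamma([0,1])$.

The measure $\nu(E)=|\Phi(E)|$ on $[0,1]$ divides the mass of each $I$ among its quarters in the proportions \eqref{weights}; it is a variant of the measures in \cite{Kah}. By \eqref{pullback}, $\omega_\Phi^{X_0}\approx\nu$ on $[0,1]$ for $X_0=(0,1)$.

\begin{lemma}[Carleson norm]\label{l.carl}
Given numbers $a_I\ge0$, let $a(X)=\max\{a_I:R_I\cap B_X\ne\varnothing\}$, with $\max\varnothing=0$. Then the Carleson norm of $a^2\,dx\,dt/t$ is at most $CM_a$, where
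\[
M_a=\sup_{I'\text{ $4$-adic}}\ \frac1{|I'|}\sum_{I\subset I'}a_I^2|I| .
\]
\end{lemma}

\begin{proof}
Let $V_I$ be the set of the five endpoints of the quarters of $I$. If $B_{(x,t)}$ meets $R_I$, then $(x,t)$ lies in $R_I^*=\{t\le|I|,\ \dist(x,V_I)\le2t\}$, and $\iint_{R_I^*}dx\,dt/t\le C|I|$. Consider a box $I'\times(0,|I'|)$ over any interval $I'$. If $R_I^*$ meets the box and $|I|\le|I'|$, then $I\subset7I'$. These intervals contribute at most $CM_a|I'|$. If $|I|>|I'|$, then $V_I$ lies in one lattice of spacing at least $|I'|/4$. Inside the box, all these sets $R_I^*$ are therefore contained in a bounded number of cones. They contribute at most $C|I'|\sup_Ia_I^2\le CM_a|I'|$.
\end{proof}

\subsection{Proof of Theorem \ref{Main2}}

Take $\A_1=\A_\Phi$, and let $M_\eps$ denote $M_a$ for $a_I=\eps_I$. Then $\mathcal E_\infty\le Ca$. By Lemma \ref{l.carl} and Corollary \ref{c.Dp}, \eqref{K} holds as soon as $K\ge CM_\eps$. We test the inequalities at $X_0$ on sets $E\subset[0,1]$, where they read
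\[
|E|\le C\nu(E)^{1/p_0},\qquad \nu(E)\le C|E|^{1/p_1}.
\]

\emph{Bounded $K$.} Let $I_0=[0,1]$, and let $I_{k+1}$ be the third quarter of $I_k$. Take $\eps_I=\eps$ for these intervals and $\eps_I=0$ for all others. Then $M_\eps\le2\eps^2$ and $\nu(I_k)=(1-\eps)^k4^{-k}$. Letting $k\to\infty$ in the first inequality forces $p_0\ge1+c\eps$. With second quarters in place of third quarters, $\nu(I_k)=(1+\eps)^k4^{-k}$, and the second inequality forces $p_1\ge1+c\eps$. The choice $\eps=\min(\eps_*,c\sqrt K)$ proves the theorem for $K$ in any bounded range.

\emph{Large $K$.} Let $\mathcal F$ be a set of words of length $N$ in the letters $1,2,3,4$. Let $E_j$ be the union of the intervals of generation $jN$ whose address consists of $j$ words from $\mathcal F$. Set $\eps_I=\eps_*$ if, for some $j\geq0$, $I\subset E_j$ and $I$ has generation in $[jN,(j+1)N)$. Set $\eps_I=0$ otherwise. Then
\[
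|E_j|=\pi_0^{\,j},\qquad\nu(E_j)=\pi_1^{\,j},
\]
where $\pi_0$ and $\pi_1$ are the probabilities of $\mathcal F$ for independent letters with the uniform law and with the law \eqref{weights} for $\eps=\eps_*$. If $\pi_0\le1/2$, then $M_\eps\le N+N\sum_{j\ge0}\pi_0^{\,j}\le3N$. So we may take $N\approx cK$. Letting $j\to\infty$, the two inequalities force, respectively,
\[
p_0\ge\frac{\log\pi_1}{\log\pi_0},\qquad p_1\ge\frac{\log\pi_0}{\log\pi_1}.
\]
Let $\mathcal F_1$ be the set of words in which the number of $2$'s exceeds the number of $3$'s by at least $\eps_*N/4$. This excess has mean $0$ for the first law and $\eps_*N/2$ for the second. For $\mathcal F=\mathcal F_1$, Hoeffding's inequality gives $\pi_0\le e^{-cN}$ and $1-\pi_1\le e^{-cN}$. Hence $p_1\ge e^{cN}$ for large $N$. If instead $\mathcal F$ consists of half of all words and is disjoint from $\mathcal F_1$, then $\pi_0=1/2$ and $\pi_1\le e^{-cN}$. Hence $p_0\ge cN$. \qed

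\subsection{Proof of Theorem \ref{Main3}}

For (i), recall that a solution and its stream function form a $\Lambda$-quasiregular map. By Astala's theorem, \eqref{Meyers} then holds for all $s<2\Lambda/(\Lambda-1)$; see \cite{Ast,LN,AIM}. If $r>\Lambda$, we may apply Proposition \ref{p.gap} with $b=1$, $\T=0$ and $s_0=s_1=2r/(r-1)$.

For (ii), we first concentrate the dilatation of a singular example in small discs, by a variant of the coated discs of \cite{HS}. We then shrink these discs by a radial stretch.

\emph{Step 1: A singular example.} Let $k_0$ be large, depending on $\Lambda$. Build $\Phi$ with
\[
\eps_I=\eps_k:=\big((k+k_0)\log(k+k_0)\big)^{-1/2}\qquad\text{when }|I|=4^{-k}.
\]
Then $\Phi$ is $\Lambda$-quasiconformal. Since $\sum\eps_k^2=\infty$, Kakutani's theorem \cite{Kak} shows that $\nu$ is singular with respect to Lebesgue measure.

Fill the interior of each triangle, up to a null set, with disjoint closed discs whose radius is at most $1/100$ of their distance to $\R$. Fix one disc, contained in $R_I$ with $|I|=4^{-k}$. After similarities in the source and in the target, it is the unit disc and $\Phi(z)=z+\mu\bar z$, where $|\mu|\le\rho^2:=C\eps_k$. Let $\ell=\log(1/\rho)$. For large $k_0$ we have $\ell\ge2$ and $1+4/\ell\le\Lambda$. Set
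\[
\tau(s)=\frac{\rho^2}{\ell s^2}\,\1_{\{s>\rho\}}\le\frac1\ell .
\]

\emph{Step 2: Concentrating the dilatation.} On the unit disc, let
\[
F(z)=z+\frac{\mu}{z}\cdot\frac{\log_+(|z|/\rho)}{\ell}.
\]
Then $F=\Phi$ on the unit circle, and $F(z)=z$ for $|z|\le\rho$. For $\rho<|z|<1$,
\[
\bar\partial F=\frac{\mu}{2\ell|z|^2},\qquad \partial F-1=\frac{\mu}{\ell z^2}\Big(\frac12-\log\frac{|z|}\rho\Big).
\]
Both are at most $1/(2\ell)$ in modulus. So $F$ is a bi-Lipschitz map of the disc onto its image under $\Phi$. Its Beltrami coefficient is at most $\tau(|z|)$ in modulus, and its dilatation is at most $1+4\tau(|z|)$.

\emph{Step 3: The radial stretch.} Define a self-map $\psi$ of the disc by $\psi(\varrho(s)e^{i\theta})=se^{i\theta}$, where
\[
\varrho(1)=1,\qquad\frac{s\varrho'(s)}{\varrho(s)}=\frac{\Lambda}{1+4\tau(s)}\in[1,\Lambda].
\]
The dilatation of $\psi$ is $\Lambda/(1+4\tau(|\psi|))$. Hence both $\psi$ and $F\circ\psi$ are $\Lambda$-quasiconformal. Since $\int_0^1\tau\,ds/s\le1$, we have $\varrho(s)\le C_\Lambda s^\Lambda$. By the chain rule, $|\A_{F\circ\psi}-\A_\psi|\le C_\Lambda\tau(|\psi|)$. Therefore
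\begin{equation}\label{disc}
\fint_{|z|<1}|\A_{F\circ\psi}-\A_\psi|^\Lambda\le C_\Lambda\int_\rho^1\tau(s)^\Lambda s^{2\Lambda}\,\frac{ds}s=C_\Lambda\,\rho^{2\Lambda}\ell^{1-\Lambda}\le C_\Lambda a_k^\Lambda,
\end{equation}
where $a_k=\eps_k\,(\log(k+k_0))^{-(1-1/\Lambda)}$.

\emph{Step 4: Conclusion.} Let $\Phi_0$ equal $\psi$ in each disc and the identity elsewhere. Let $\Phi_1$ equal $F\circ\psi$ in each disc and $\Phi$ elsewhere. In both cases we undo the similarities. Modifying finitely many discs gives $\Lambda$-quasiconformal maps, and these converge uniformly. So $\Phi_0$ and $\Phi_1$ are $\Lambda$-quasiconformal, and the matrices $\A_i=\A_{\Phi_i}$ have eigenvalues in $[1/\Lambda,\Lambda]$.

The map $\Phi_0$ is the identity on $\R$, and $\Phi_0(X)\in B_X$. By \eqref{pullback} and Harnack's inequality, $\omega_0^X\approx\omega_{-\Delta}^X$. The map $\Phi_1$ agrees with $\Phi$ on $\R$. So on $[0,1]$ the measure $\omega_1^X$ is equivalent to $\nu$, and hence singular.

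Every disc that meets $B_X$ lies in $2B_X$, and $\A_0=\A_1$ a.e.\ outside the discs. So \eqref{disc} gives $\mathcal E_\Lambda\le C_\Lambda a$, where $a$ is as in Lemma \ref{l.carl} with $a_I=a_k$ for $|I|=4^{-k}$. The Carleson norm of $\mathcal E_\Lambda^2\,dX/\delta$ is therefore at most
\[
C_\Lambda\sum_{k\ge0}a_k^2=C_\Lambda\sum_{k\ge k_0}\frac1{k(\log k)^{3-2/\Lambda}} .
\]
This is finite because $\Lambda>1$, and it tends to $0$ as $k_0\to\infty$. \qed

\begin{thebibliography}{DGQM}
\small
\bibitem[AHMT]{AHMT} M. Akman, S. Hofmann, J. M. Martell, T. Toro, \emph{Perturbation of elliptic operators in 1-sided NTA domains satisfying the capacity density condition}, arXiv:1901.08261.
\bibitem[Anc]{Anc} A. Ancona, \emph{On strong barriers and an inequality of Hardy for domains in $\R^n$}, J. London Math. Soc. 34 (1986).
\bibitem[Ast]{Ast} K. Astala, \emph{Area distortion of quasiconformal mappings}, Acta Math. 173 (1994).
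\bibitem[AIM]{AIM} K. Astala, T. Iwaniec, G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton Univ. Press, 2009.
\bibitem[BR]{BR} O. Beznosova, A. Reznikov, \emph{Sharp estimates involving $A_\infty$ and $L\log L$ constants, and their applications to PDE}, arXiv:1107.1885.
\bibitem[BES]{BES} S. Bortz, M. Egert, O. Saari, \emph{Carleson conditions for weights: the quantitative small constant case}, arXiv:2107.14217.
\bibitem[CFK]{CFK} L. Caffarelli, E. Fabes, C. Kenig, \emph{Completely singular elliptic-harmonic measures}, Indiana Univ. Math. J. 30 (1981).
\bibitem[CDMT]{CDMT} M. Cao, \'O. Dom\'inguez, J. M. Martell, P. Tradacete, \emph{On the $A_\infty$ condition for elliptic operators in 1-sided NTA domains satisfying the capacity density condition}, arXiv:2101.06064.
\bibitem[CHM]{CHM} M. Cao, P. Hidalgo-Palencia, J. M. Martell, \emph{Carleson measure estimates, corona decompositions, and perturbation of elliptic operators without connectivity}, arXiv:2202.06363.
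\bibitem[CHMT]{CHMT} J. Cavero, S. Hofmann, J. M. Martell, T. Toro, \emph{Perturbations of elliptic operators in 1-sided chord-arc domains. Part II}, arXiv:1908.02268.
\bibitem[Dah]{Dah} B. Dahlberg, \emph{On the absolute continuity of elliptic measures}, Amer. J. Math. 108 (1986).
\bibitem[DFM]{DFM} G. David, J. Feneuil, S. Mayboroda, \emph{Elliptic theory in domains with boundaries of mixed dimension}, Ast\'erisque 442 (2023).
\bibitem[DGQM]{DGQM} G. David, A. Gloria, S. Qi, S. Mayboroda, \emph{Periodic homogenization and harmonic measures}, arXiv:2504.17396.
\bibitem[Fef]{Fef} R. Fefferman, \emph{A criterion for the absolute continuity of the harmonic measure associated with an elliptic operator}, J. Amer. Math. Soc. 2 (1989).
\bibitem[FKP]{FKP} R. Fefferman, C. Kenig, J. Pipher, \emph{The theory of weights and the Dirichlet problem for elliptic equations}, Ann. of Math. 134 (1991).
\bibitem[Fen]{Fen} J. Feneuil, \emph{Carleson perturbations of locally Lipschitz elliptic operators}, arXiv:2408.10061.
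\bibitem[FP]{FP} J. Feneuil, B. Poggi, \emph{Generalized Carleson perturbations of elliptic operators and applications}, arXiv:2011.06574.
\bibitem[HS]{HS} Z. Hashin, S. Shtrikman, \emph{A variational approach to the theory of the effective magnetic permeability of multiphase materials}, J. Appl. Phys. 33 (1962).
\bibitem[HKM]{HKM} J. Heinonen, T. Kilpel\"ainen, O. Martio, \emph{Nonlinear potential theory of degenerate elliptic equations}, Oxford Univ. Press, 1993.
\bibitem[HH]{HH} R.-M. Herv\'e, M. Herv\'e, \emph{Les fonctions surharmoniques associ\'ees \`a un op\'erateur elliptique du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier 19 (1969).
\bibitem[HL]{HL} S. Hofmann, P. Le, \emph{BMO solvability and absolute continuity of harmonic measure}, J. Geom. Anal. 28 (2018).
\bibitem[Kah]{Kah} J.-P. Kahane, \emph{Trois notes sur les ensembles parfaits lin\'eaires}, Enseign. Math. 15 (1969).
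\bibitem[Kak]{Kak} S. Kakutani, \emph{On equivalence of infinite product measures}, Ann. of Math. 49 (1948).
\bibitem[Kaz]{Kaz} N. Kazamaki, \emph{Continuous exponential martingales and BMO}, Lecture Notes in Math. 1579, Springer, 1994.
\bibitem[Kha]{Kha} R. Z. Khas'minskii, \emph{On positive solutions of the equation $\mathfrak Au+Vu=0$}, Theory Probab. Appl. 4 (1959).
\bibitem[LN]{LN} F. Leonetti, V. Nesi, \emph{Quasiconformal solutions to certain first order systems and the proof of a conjecture of G. W. Milton}, J. Math. Pures Appl. 76 (1997).
\bibitem[LS]{LS} T. Lyons, D. Sullivan, \emph{Function theory, random paths and covering spaces}, J. Differential Geom. 19 (1984).
\bibitem[MP]{MP} S. Mayboroda, B. Poggi, \emph{Carleson perturbations of elliptic operators on domains with low dimensional boundaries}, arXiv:2007.07492.
\bibitem[MPT]{MPT} E. Milakis, J. Pipher, T. Toro, \emph{Harmonic analysis on chord arc domains}, arXiv:1101.0331.
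\bibitem[MoPT]{MoPT} M. Mourgoglou, B. Poggi, X. Tolsa, \emph{Solvability of the Poisson-Dirichlet problem with interior data in $L^{p'}$-Carleson spaces and its applications to the $L^p$-regularity problem}, arXiv:2207.10554.
\bibitem[Sta]{Sta} G. Stampacchia, \emph{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier 15 (1965).
\end{thebibliography}

\end{document}
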